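\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Cone}{\mathcal{C}^1}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Smooth extension with the optimal Lipschitz constant]{Smooth extension with the optimal Lipschitz constant on non-separable Asplund spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an Asplund space which has a projectional skeleton (for instance, a reflexive space or a weakly compactly generated Asplund space), or which is uniformly homeomorphic to a subset of some $c_0(\Gamma)$. We prove that every $\Cone$-smooth function $f$ on a closed subspace of $X$ has a $\Cone$-smooth extension $H$ to $X$. If $f$ is Lipschitz and $\eps>0$, one can have $\Lip(H)\le\Lip(f)+\eps$. This holds for every equivalent norm and for mappings into $\ell_\infty(\Lambda)$, and $\eps$ cannot be removed even in dimension three. We obtain the corresponding optimal bounds for the smooth approximation of Lipschitz mappings and for Whitney's extension theorem.
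\end{abstract}

\maketitle

\section{Introduction and main results}

Let $Y$ be a closed subspace of a real Banach space $X$ and let $f:Y\to\Real$ be $\Cone$-smooth. This note deals with two questions. Does $f$ have a $\Cone$-smooth extension to $X$? If $f$ is Lipschitz, how much of its Lipschitz constant must be given up to make the extension smooth? Without smoothness nothing is lost, by McShane's formula.

D. Azagra, R. Fry and L. Keener \cite{AFK} constructed smooth extensions when $X^*$ is separable. M. Jim\'enez-Sevilla and L. S\'anchez-Gonz\'alez \cite{JS} did so whenever $X$ has \emph{property $(*)$}: for some constant $C_0$, each Lipschitz function $f$ on $X$ is a uniform limit of $\Cone$-smooth functions with Lipschitz constant at most $C_0\Lip(f)$. Their proof gives an extension $H$ with $\Lip(H)\le(66C_0+\frac94)\Lip(f)$, and they also obtained a Whitney theorem for closed sets. M. Johanis and L. Zaj\'\i\v{c}ek \cite{JZ} treated vector-valued mappings and found much better bounds, which still rest on an approximation hypothesis.

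Property $(*)$ holds if $X$ has a bi-Lipschitz embedding into $c_0(\Gamma)$ with $\Cone$-smooth coordinates, by a theorem of P. H\'ajek and M. Johanis \cite{HJ}. It also holds if $X$ is super-reflexive (see the review in \cite{JZ}). Any $C_0>1$ works for Hilbert spaces and for $c_0(\Gamma)$ with their usual norms (see \cite{LL,DM}). The case of weakly compactly generated (WCG) spaces with a smooth Lipschitz bump is recorded as open in \cite{JS}.

Our purpose is to obtain the optimal constant on a class which contains all these spaces, under any equivalent norm. We assume no smoothness of the norm or of an embedding. Instead we combine the Asplund property with a condition that involves only Lipschitz functions.

\smallskip
We write $B(x,t)$ for an open ball and $B^*$ for the closed unit ball of $X^*$, always with the weak$^*$ topology. Recall that $X$ is an Asplund space if and only if every non-empty bounded subset of $X^*$ has non-empty relatively weak$^*$ open subsets of arbitrarily small diameter, and that closed subspaces inherit this property \cite{NP,DGZ}. Throughout, $Z=\ell_\infty(\Lambda)$ for an arbitrary non-empty set $\Lambda$, so $Z=\Real$ is allowed. Lipschitz mappings into $Z$ extend with the same constant, and operators into $Z$ with the same norm, coordinate by coordinate.

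\begin{defn}
A Banach space $X$ has property $(R)$ if for every $\eta>0$ there are $\theta\in(0,1)$, $M>0$ and $M$-Lipschitz functions $r_p:X\to\Real$, $p\in B^*$, such that
\begin{itemize}
\item[(R1)] $\sup\{|r_p(x)-p(x)|:x\in X,\ p\in B^*\}<\infty$;
\item[(R2)] for every $x\in X$ there are a neighborhood $G$ of $x$ and an open subset $W$ of $B^*$ containing $\theta B^*$ such that $\Lip(r_p|_G)\le\eta$ for all $p\in W$.
\end{itemize}
We call $X$ admissible if it is isomorphic to a closed subspace of an Asplund space with property $(R)$.
\end{defn}

Replacing $r_p(x)$ by $tr_p(x/t)$ makes the supremum in (R1) as small as we wish, without changing $\eta$, $\theta$ or $M$. The functions $cr_{p/c}$, with $c$ large, show that $(R)$ is preserved by equivalent renorming.

\begin{thm}\label{classes}
The following spaces have property $(R)$, and hence are admissible:
\begin{itemize}
\item[(i)] Asplund spaces with a projectional skeleton, in particular all reflexive spaces and all WCG Asplund spaces;
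\item[(ii)] Asplund spaces uniformly homeomorphic to a subset of some $c_0(\Gamma)$;
\item[(iii)] the spaces $C(K)$, with $K$ a scattered compact space.
\end{itemize}
\end{thm}

Our main result is the following.

\begin{thm}\label{extension}
Let $X$ be admissible, $Y\subset X$ a closed subspace and $f:Y\to Z$ a $\Cone$-smooth mapping. Then $f$ has a $\Cone$-smooth extension $H:X\to Z$. If $f$ is Lipschitz and $\eps>0$, then $H$ can be chosen with
\[
\Lip(H)\le\Lip(f)+\eps .
\]
\end{thm}

This is false for $\eps=0$, even when $\dim X=3$ and $Z=\Real$ (Example \ref{sharp}). The theorem is deduced from the next two.

\begin{thm}\label{approx}
Let $X$ be admissible, $f:X\to Z$ Lipschitz and $\eps>0$. There is a $\Cone$-smooth $g:X\to Z$ with $\|f-g\|\le\eps$ on $X$ and $\Lip(g)\le\Lip(f)+\eps$.
\end{thm}

Let $A\subset X$ be closed and non-empty. A \emph{Whitney jet} on $A$ consists of a mapping $f:A\to Z$ and a continuous mapping $D:A\to\mathcal L(X,Z)$ such that, for all $a\in A$ and $\eps>0$, the mapping $f-D(a)$ is $\eps$-Lipschitz on a neighborhood of $a$ in $A$. If $H$ is $\Cone$-smooth on $X$, then $(H|_A,H'|_A)$ is a Whitney jet.

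\begin{thm}\label{whitney}
Let $X$ be admissible and $(f,D)$ a Whitney jet on a closed set $A\subset X$. There is a $\Cone$-smooth $H:X\to Z$ with $H=f$ and $H'=D$ on $A$. If $L:=\max\{\Lip(f),\sup_A\|D\|\}$ is finite and $\eps>0$, then $H$ can be chosen with $\Lip(H)\le L+\eps$.
\end{thm}

\begin{cor}\label{equiv}
Suppose that a Banach space $X$ has a projectional skeleton, or is uniformly homeomorphic to a subset of some $c_0(\Gamma)$. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ is an Asplund space;
\item[(ii)] $X$ has property $(*)$;
\item[(iii)] $X$ has property $(*)$ with every constant $C_0>1$;
\item[(iv)] every real-valued Whitney jet on a closed subset of $X$ has a $\Cone$-smooth extension to $X$.
\end{itemize}
\end{cor}

By \cite{HJ}, a space with property $(*)$ which embeds uniformly into some $c_0(\Gamma)$ has a bi-Lipschitz embedding into such a space with $\Cone$-smooth coordinates. So for Asplund spaces the smoothness of the coordinates, assumed in the corollaries of \cite{JS}, can always be arranged.

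We do not decide whether every Asplund space has property $(*)$, nor whether $(*)$ alone implies the optimal bound.

\section{The proofs}

We shall often use that a mapping on $X$ which is $L$-Lipschitz near every point is $L$-Lipschitz. A pointwise bounded family $\{g_p\}_{p\in T}$ of real functions is identified with a mapping into $\ell_\infty(T)$.

The first lemma is the patching argument of \cite{Moulis,HJ,JS}, stated for mappings that need not be smooth.

\begin{lem}\label{glue}
Let $\mathcal G$ be an open covering of $X$ and $\eps>0$. There are a locally finite partition of unity $\{\psi_i\}$ formed by Lipschitz functions, sets $G_i\in\mathcal G$ with $\supp\psi_i\subset G_i$, and numbers $\delta_i>0$ with the following property. Let $f$ map a set $A\subset X$ into a Banach space, and let $g_i$ be Lipschitz mappings on $G_i$ with $\|g_i-f\|\le\delta_i$ on $A\cap G_i$. Then $g=\sum_i\psi_ig_i$ satisfies:
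\begin{itemize}
\item[(i)] $\|g-f\|\le\eps$ on $A$;
\item[(ii)] for each $x\in A$, the mapping $g-\sum_i\psi_i(x)g_i$ is $\eps$-Lipschitz on a neighborhood of $x$ in $X$;
\item[(iii)] if each $g_i-f$ is $b$-Lipschitz on $A\cap G_i$, then $g-f$ is $(b+\eps)$-Lipschitz on $A$.
\end{itemize}
If $X$ has property $(*)$, the functions $\psi_i$ can be taken $\Cone$-smooth.
\end{lem}

\begin{proof}
M. E. Rudin's construction \cite{Rudin} (see \cite[Lemma 2.1]{JS}) gives open sets $V_{n,G}\subset W_{n,G}\subset G$, for $n\ge1$ and $G\in\mathcal G$, such that the $V_{n,G}$ cover $X$, the $W_{n,G}$ form a locally finite family, and
\[
\dist(V_{n,G},X\setminus W_{n,G})\ge2^{-n-1},\qquad
\dist(W_{n,G},W_{n,G'})\ge2^{-n-1}\quad(G\ne G').
\]
Put $h_{n,G}=\max\{0,1-2^{n+2}\dist(\cdot,V_{n,G})\}$, $h_n=\sup_Gh_{n,G}$ and $\psi_{n,G}=h_{n,G}\prod_{m<n}(1-h_m)$. This is a partition of unity with $\supp\psi_{n,G}\subset W_{n,G}$ and $\Lip(\psi_{n,G})\le L_n$, where $L_n\ge1$ depends only on $n$. Under $(*)$ there is a $\Cone$-smooth partition with the same properties \cite[Lemma 2.2]{JS}. For $i=(n,G)$ set $G_i=G$ and $\delta_i=\eps2^{-n-1}/L_n$. Then (i) is clear.

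Near $x\in A$ we have
\[
g-\sum_i\psi_i(x)g_i=\sum_i(\psi_i-\psi_i(x))(g_i-f(x)),
\]
where we sum over the finitely many $i$ with $x\in\supp\psi_i$. There is at most one such $i$ for each $n$. On a small ball $B(x,t)$ the corresponding term has Lipschitz constant at most $L_n(\delta_i+2t\Lip(g_i))$. This gives (ii).

For (iii), let $x,y\in A$. The values of $\psi_i(g_i-f)$ at $x$ and $y$ differ by at most $(b\psi_i(x)+L_n\delta_i)\|x-y\|$. This follows from the product rule if both points lie in $G_i$. Otherwise $\psi_i$ vanishes at one of them and is at most $L_n\|x-y\|$ at the other. For each $n$ at most two indices contribute, and we add up.
\end{proof}

The following theorem is the central step. It approximates all functionals at once by functions whose local slopes lie, up to a small error, in a finite-dimensional part of $B^*$. The functions $r_p$ enter the proof only with a small weight, which is why the constant $M$ disappears.

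\begin{thm}\label{key}
Let $X$ be an Asplund space with property $(R)$, $s\in(0,1)$ and $\eps>0$. There are functions $g_p:X\to\Real$, $p\in B^*$, with $|g_p-p|\le\eps$ and with the following property. For every $x\in X$ there are a neighborhood $G$ of $x$, a finite-dimensional subspace $E\subset X^*$, functionals $q_p\in E\cap B^*$ and an open subset $W\supset sB^*$ of $B^*$ such that
\[
\Lip((g_p-q_p)|_G)\le\eps\ \text{ for all }p\in B^*,\qquad \|q_p\|\le s\ \text{ for all }p\in W.
\]
\end{thm}

\begin{proof}
Let $T\subset B^*$ be closed. Call a family $\{g_p\}_{p\in T}$ \emph{$c$-regular at $x$} if there are $G$, $E$, $q_p$ and $W$ of the kind described above with
\[
\Lip((g_p-q_p)|_G)\le c\ \text{ for }p\in T,\qquad \|q_p\|\le s\ \text{ for }p\in W\cap T.
\]
This property is preserved by finite convex combinations of families. If $T\cap sB^*=\emptyset$, the second condition is void, as we may take $W=B^*\setminus T$.

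Let $c(T)$ be the infimum of those $c>0$ such that for every $\delta>0$ there is an everywhere $c$-regular family with $|g_p-p|\le\delta$ for all $p\in T$. The choice $g_p=p$, $q_p=0$ gives $c(T)\le1$, and $c(\emptyset)=0$. We have to prove that $c(B^*)=0$. Fix $\eta>0$ and take $\theta$ and $M$ from property $(R)$. We shall show that $c(T)\le2\eta$ for every closed $T$.

Define decreasing closed sets $K_\alpha$, starting from $K_0=B^*$ and taking intersections at limit ordinals. If $K_\alpha\neq\emptyset$, obtain $K_{\alpha+1}$ by removing from it a non-empty relatively open set of diameter at most $\theta$. As long as $K_\alpha\not\subset sB^*$, choose this set inside $K_\alpha\setminus sB^*$. This is possible because $X$ is Asplund, and eventually $K_\alpha=\emptyset$.

For a non-empty closed $T$, compactness gives a largest ordinal $\alpha(T)$ such that $T^\sharp:=T\cap K_{\alpha(T)}$ is non-empty. The set $T^\sharp$ has diameter at most $\theta$. If $T$ meets $sB^*$, then $T^\sharp\subset sB^*$. A non-empty closed set $T'\subset T\setminus T^\sharp$ has $\alpha(T')<\alpha(T)$. Arguing by induction on $\alpha(T)$, we may therefore assume that
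\begin{equation}\label{IH}
c(T')\le2\eta\quad\text{for every closed }T'\subset T\setminus T^\sharp .
\end{equation}

Fix $p_0\in T^\sharp$, $t\in(0,1)$ and $\delta>0$. Take the functions $r_p$ with $|r_p-p|\le\delta/2$, and for $p\in T$ put
\[
\rho_p=2r_{(p-p_0)/2},\qquad h_p=(1-t)p+t(p_0+\rho_p).
\]
Then $|h_p-p|\le\delta$ and $\Lip(\rho_p)\le2M$. For $x\in X$ let $G_x$ and $W_x$ be open sets given by (R2), and let
\[
T_x=\{p\in T:(p-p_0)/2\notin W_x\}.
\]
This set is closed and disjoint from $T^\sharp$. For $p\in T\setminus T_x$ we have $\Lip(\rho_p|_{G_x})\le2\eta$.

Apply Lemma \ref{glue} to the covering $\{G_x\}$ and the number $\delta$. Given $i$, choose $x$ with $G_i=G_x$. There is an everywhere $(c(T)+\delta)$-regular family $\{u_p\}_{p\in T}$ with $|u_p-p|\le\delta_i$. By \eqref{IH} there is an everywhere $(2\eta+\delta)$-regular family $\{v_p\}_{p\in T_x}$ with $|v_p-p|\le\delta_i$. Define
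\[
g^i_p=\begin{cases}
(1-t)u_p+t(p_0+\rho_p)&\text{if }p\in T\setminus T_x,\\
(1-t)v_p+t(p_0+\rho_p)&\text{if }p\in T_x.
\end{cases}
\]
This is a Lipschitz mapping into $\ell_\infty(T)$, and $|g^i_p-h_p|\le\delta_i$. At each point of $G_i$ it is $(c_t+\delta)$-regular, where
\[
c_t=\max\{(1-t)c(T)+2t\eta,\ 2\eta+2tM\}.
\]
Indeed, use the functionals $(1-t)q_p+tp_0$, where $q_p$ is the functional attached to $u_p$ or to $v_p$, and intersect the two sets $W$. The bound $s$ is preserved because $\|p_0\|\le s$ whenever $T$ meets $sB^*$.

By Lemma \ref{glue}(i) and (ii), the family $g_p=\sum_i\psi_ig^i_p$ is everywhere $(c_t+2\delta)$-regular, and $|g_p-p|\le2\delta$. Since $\delta$ is arbitrary,
\[
c(T)\le\max\{(1-t)c(T)+2t\eta,\ 2\eta+2tM\}\quad\text{for all }t\in(0,1).
\]
If $c(T)>2\eta$, both terms on the right are smaller than $c(T)$ for small $t$. Hence $c(T)\le2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
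An equivalent norm on a closed subspace extends to an equivalent norm on the whole space, and $f$ extends with the same Lipschitz constant. So we may assume that $X$ itself is Asplund and has property $(R)$.

Call $g:X\to Z$ \emph{$b$-flat} if every point has a neighborhood on which $g-S$ is $b$-Lipschitz for some $S\in\mathcal L(X,Z)$.

\smallskip
\emph{Step 1. For every $\eps>0$, an $L$-Lipschitz mapping $f:X\to Z$ is within $\eps$ of an $\eps$-flat, $(L+\eps)$-Lipschitz mapping.}

We may take $L=1$. Let $J:X\to\ell_\infty(B^*)$ be the canonical isometry and $F:\ell_\infty(B^*)\to Z$ a $1$-Lipschitz mapping with $F\circ J=f$. Theorem \ref{key}, with $s=1/2$, gives $\Theta:X\to\ell_\infty(B^*)$ with $\|\Theta-J\|\le\eps$. It also gives an open covering of $X$ on each member of which $\Theta=Q+u$, where $Q$ is a finite rank operator, $\|Q\|\le1$, and $u$ is $\eps$-Lipschitz. Apply Lemma \ref{glue} to this covering and to $\eps$.

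Let $Q$ and $u$ correspond to $G_i$, and let $N=Q(X)$. Take a smooth probability density $\varphi$ on $N$ supported in the ball of radius $\delta_i$, and put
\[
F_i(w)=\int_NF(w-e)\varphi(e)\,de,\qquad w\in\ell_\infty(B^*).
\]
Then $F_i$ is $1$-Lipschitz and $\|F_i-F\|\le\delta_i$. Its partial derivative along $N$, $\partial F_i(w)\in\mathcal L(N,Z)$, has norm at most $1$ and is continuous in $w$. For $y,z\in G_i$, the difference $F_i(\Theta y)-F_i(\Theta z)$ is within $\eps\|y-z\|$ of $F_i(\Theta z+Q(y-z))-F_i(\Theta z)$. By the mean value inequality, $F_i\circ\Theta-\partial F_i(\Theta x)\circ Q$ is therefore $2\eps$-Lipschitz near each $x\in G_i$.

By Lemma \ref{glue}, applied with the mapping $F\circ\Theta$, the sum $\sum_i\psi_i\,F_i\circ\Theta$ is within $2\eps$ of $f$. Near each point it differs from an operator of norm at most $1$ by a $3\eps$-Lipschitz mapping. It remains to replace $\eps$ by $\eps/3$.

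\smallskip
\emph{Step 2. If $g$ is $b$-flat and $b>0$, there is a $(b/2)$-flat $\tilde g$ with $\|\tilde g-g\|\le b$ and $\Lip(\tilde g-g)\le3b$.}

Cover $X$ by open sets on which $g=S+u$, with $S\in\mathcal L(X,Z)$ and $u$ a $b$-Lipschitz mapping, which we extend to $X$. Apply Lemma \ref{glue} with the number $b/4$. On $G_i$ put $g_i=S+v$, where $v$ is given by Step 1 and is $(b/4)$-flat, $(5b/4)$-Lipschitz and within $\delta_i$ of $u$. Then $\tilde g=\sum_i\psi_ig_i$ has the three properties, by (i)--(iii) of that lemma.

\smallskip
\emph{Step 3.} Take $g_0$ from Step 1 and iterate Step 2. We obtain $2^{-n}\eps$-flat mappings $g_n$ converging uniformly to a mapping $g$ with
\[
\|g-f\|\le3\eps,\qquad\Lip(g-g_n)\le6\cdot2^{-n}\eps,\qquad\Lip(g)\le\Lip(f)+7\eps .
\]
Thus $g$ is $b$-flat for every $b>0$. Fix $x$ and choose $S_b$ such that $g-S_b$ is $b$-Lipschitz near $x$. Then $\|S_b-S_{b'}\|\le b+b'$, so $S_b$ converges to an operator $S$ as $b\to0$, and $g-S$ is $2b$-Lipschitz near $x$. Hence $g'(x)=S$. So $g$ is everywhere Fr\'echet differentiable, and $\|g'(y)-g'(x)\|\le2b$ for $y$ near $x$. Thus $g$ is $\Cone$-smooth.
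\end{proof}

In particular admissible spaces have property $(*)$, and from now on the partitions in Lemma \ref{glue} may be taken smooth. The extension will be the sum of a series, as in \cite{AFK,JS}. The next lemma provides its terms with an arbitrarily small loss in the constant.

\begin{lem}\label{onestep}
Let $X$ be admissible and $(f,D)$ a Whitney jet on $A$ with $\Lip(f)\le L$ and $\sup_A\|D\|\le L$. For every $\eps>0$ there is a $\Cone$-smooth $g:X\to Z$ such that $\Lip(g)\le L+\eps$ and
\[
\sup_A\|f-g\|\le\eps,\qquad\sup_A\|D-g'\|\le\eps,\qquad\Lip(f-g|_A)\le\eps .
\]
\end{lem}

\begin{proof}
Put $\delta=\eps/8$. For $a\in A$ choose an open ball $U_a$ centered at $a$ such that, on $A\cap U_a$, we have $\|D-D(a)\|\le\delta$ and $f-D(a)$ is $\delta$-Lipschitz. Let $F_a:X\to Z$ agree with $f$ on $A\cap U_a$ and satisfy $\Lip(F_a-D(a))\le\delta$. Patch the mappings $F_a|_{U_a}$ and the zero mapping on $X\setminus A$ by Lemma \ref{glue}, with the number $\delta$. The result $F_0$ equals $f$ on $A$. By (ii) of that lemma, each $a\in A$ is the center of a ball $B(a,t_a)\subset U_a$ on which $F_0-D(a)$ is $3\delta$-Lipschitz.

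We claim that $F_0$ is $(L+4\delta)$-Lipschitz on $N=\bigcup_aB(a,\kappa t_a)$ if $\kappa\in(0,1)$ is small. Let $x\in B(a,\kappa t_a)$ and $y\in B(b,\kappa t_b)$, with $t_b\le t_a$. If $y\in B(a,t_a)$ the estimate is clear. Otherwise $\|x-y\|\ge(1-\kappa)t_a$, and
\begin{align*}
\|F_0(x)-F_0(y)\|&\le(L+3\delta)(\|x-a\|+\|a-b\|+\|b-y\|)\\
&\le(L+3\delta)\Big(1+\frac{4\kappa}{1-\kappa}\Big)\|x-y\|.
\end{align*}
This proves the claim. Let $F$ be an $(L+4\delta)$-Lipschitz extension of $F_0|_N$ to $X$.

Apply the smooth version of Lemma \ref{glue}, with the number $\delta$, to the covering formed by $X\setminus A$ and the balls $B(a,\kappa t_a)$. By Theorem \ref{approx} we can choose $\Cone$-smooth mappings $g_i$, within $\delta_i$ of $F$ on $G_i$, as follows. If $G_i=X\setminus A$, then $\Lip(g_i)\le L+5\delta$. If $G_i=B(a,\kappa t_a)$, then $\Lip(g_i-D(a))\le4\delta$; here we approximate a $3\delta$-Lipschitz extension of $(F-D(a))|_{G_i}$.

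The mapping $g=\sum_i\psi_ig_i$ is $\Cone$-smooth and within $\delta$ of $F$. By Lemma \ref{glue}(ii), $\|g'\|\le L+6\delta$ on $X$ and $\|g'-D\|\le6\delta$ on $A$. By (iii), $\Lip(f-g|_A)\le8\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{whitney}]
Suppose first that $L<\infty$, and put $\eps_n=2^{-n-1}\eps$. For $n\ge1$ obtain $g_n$ by applying Lemma \ref{onestep}, with $\eps_n$, to the jet
\[
\Big(f-\sum_{k<n}g_k|_A,\ D-\sum_{k<n}g_k'|_A\Big).
\]
Then $\Lip(g_1)\le L+\eps_1$ and $\Lip(g_n)\le\eps_{n-1}+\eps_n$ for $n\ge2$. So $\sum g_n'$ converges uniformly on $X$, while on $A$ we have $\sum g_n=f$ and $\sum g_n'=D$. Hence $H=\sum g_n$ is a $\Cone$-smooth extension of the jet, and $\Lip(H)\le L+\eps$.

In general, each $a\in A$ has a closed neighborhood $C_a$ in $X$ such that $f$ is Lipschitz and $D$ is bounded on $A\cap C_a$. Extend the jet from each $A\cap C_a$. Combine these extensions, and the zero mapping on $X\setminus A$, by a smooth partition of unity subordinated to the interiors of the $C_a$ and to $X\setminus A$. As $\sum\psi_i=1$ and $\sum\psi_i'=0$, the result has value $f$ and derivative $D$ on $A$.
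\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Restriction maps the closed unit ball of $\mathcal L(X,Z)$ onto that of $\mathcal L(Y,Z)$. By the Bartle--Graves--Michael theorem (see \cite[Chapter 1]{BL}), for each $\delta>0$ it has a continuous right inverse $\sigma$ with $\|\sigma(S)\|\le(1+\delta)\|S\|$. The pair $(f,\sigma\circ f')$ is a Whitney jet on $Y$, with $L\le(1+\delta)\Lip(f)$. Now apply Theorem \ref{whitney}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
By Theorems \ref{classes}, \ref{approx} and \ref{whitney}, (i) implies (iii) and (iv). Clearly (iii) implies (ii). Under (ii) we get a $\Cone$-smooth bump by composing a smooth approximation of the norm with a cut-off function. Under (iv) we get one by extending the jet with $D=0$ whose value is $1$ at the origin and $0$ outside $B(0,1)$. A space with a Fr\'echet smooth bump is Asplund \cite[Section II.5]{DGZ}.
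\end{proof}

\begin{exa}\label{sharp}
Give $X=\Real^3$ the norm $\|x\|=\max_{0\le t\le\pi}|x_1\cos t+x_2\sin t+x_3|$. On $Y=\Real^2\times\{0\}$ it is the Euclidean norm. Let $f(y)=\|y\|^2/2$ for $\|y\|\le1$ and $f(y)=\|y\|-1/2$ otherwise. Then $f$ is $\Cone$-smooth on $Y$ and $\Lip(f)=1$.

Suppose that $H$ is a $\Cone$-smooth, $1$-Lipschitz extension of $f$. Then
\[
H'(\cos t,\sin t,0)=(\cos t,\sin t,\xi(t))
\]
with $\xi$ continuous. This vector belongs to $B^*$, which is the convex hull of the points $\pm(\cos u,\sin u,1)$, $0\le u\le\pi$. Since $(\cos t,\sin t)$ is an extreme point of the disc, $\xi=1$ on $(0,\pi)$ and $\xi=-1$ on $(\pi,2\pi)$. This is a contradiction.
\end{exa}

\section{Appendix. Banach spaces with property $(R)$}

It remains to prove Theorem \ref{classes}. Parts (i) and (iii) are proved by transfinite induction, with the next lemma as the inductive step. Constants do not accumulate along the induction, because Theorem \ref{key} resets them at every stage. The formula for $\Phi_\alpha$ below is a transfinite version of the one used to prove the Kat\v{e}tov--Tong insertion theorem \cite{Katetov,Tong}.

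\begin{lem}\label{transfer}
Let $X$ be an Asplund space, $\lambda\ge1$, and let $P_\alpha:X\to X$, for $\alpha$ less than an ordinal $\mu$, be $\lambda$-Lipschitz mappings. Suppose that
\begin{itemize}
\item[(a)] $\{P_\beta x:\beta\le\alpha\}$ is relatively compact for all $x\in X$ and $\alpha<\mu$;
\item[(b)] for each $x\in X$ there are $\alpha<\mu$, a neighborhood $G$ of $x$ and a closed subspace $V$ with property $(R)$ such that $\|x-P_\alpha x\|<1$ and $P_\beta(G)\subset V$ for all $\beta\le\alpha$.
\end{itemize}
Then $X$ has property $(R)$.
\end{lem}

\begin{proof}
Given $\eta>0$, take $\theta\in(0,1/2)$ with $5\lambda\theta\le\eta$. Put $d_\beta(x)=\|x-P_\beta x\|$. For a bounded family $a=(a_\beta)_{\beta\le\alpha}$ of real numbers define
\[
\Phi_\alpha(a,x)=\sup_{\gamma\le\alpha}\min\Big\{\inf_{\beta\le\gamma}\big(a_\beta+\theta d_\beta(x)\big)-1,\ a_\gamma-\theta d_\gamma(x)+1\Big\}.
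\]
This is $1$-Lipschitz in $a$, for the supremum norm, and $2\lambda\theta$-Lipschitz in $x$.

If $d_\alpha(x)<1$, the minimum for $\gamma=\alpha$ equals its first entry. The first entry is non-increasing in $\gamma$, so indices $\gamma>\alpha$ would not change the supremum. Consequently
\[
u_p(x)=\Phi_\alpha\big((p(P_\beta x))_{\beta\le\alpha},x\big),\qquad p\in B^*,
\]
does not depend on the choice of $\alpha$ with $d_\alpha(x)<1$. For such an $\alpha$ let
\[
W_x=\Big\{p\in B^*:\sup_{\beta\le\alpha}\big(|p(x-P_\beta x)|-\theta d_\beta(x)\big)<1\Big\}.
\]
This set contains $\theta B^*$, and it is open by (a). For $p\in W_x$, every second entry in the formula for $u_p(x)$ is at most $p(x)+2$, and every first entry is at least $p(x)-2$. Hence
\begin{equation}\label{close}
|u_p(x)-p(x)|\le2\quad\text{for }p\in W_x .
\end{equation}

Cover $X$ by open sets $G$ as in (b), so small that $d_\alpha<1$ on $G$, and apply Lemma \ref{glue} with the number $\theta$. Let $\alpha$ and $V$ correspond to $G_i$. Apply Theorem \ref{key} to $V$, with $s=\theta$ and $\eps=\min\{\theta,\delta_i\}$, and index the resulting functions by $p\in B^*$ through the restriction $p\mapsto p|_V$. We get $2$-Lipschitz functions $g_p:V\to\Real$ with $|g_p-p|\le\delta_i$ on $V$. Each point of $V$ has a neighborhood on which $g_p$ is $2\theta$-Lipschitz for all $p$ in some open set containing $\theta B^*$. Put
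\[
u^i_p(x)=\Phi_\alpha\big((g_p(P_\beta x))_{\beta\le\alpha},x\big),\qquad x\in G_i .
\]
Then $|u^i_p-u_p|\le\delta_i$ on $G_i$, and $\Lip(u^i_p)\le4\lambda$.

Fix $x\in G_i$. By (a), finitely many of the above neighborhoods cover the closure of $\{P_\beta x:\beta\le\alpha\}$. So there are $t>0$ and an open set $W\supset\theta B^*$ such that $g_p$ is $2\theta$-Lipschitz on $V\cap B(P_\beta x,t)$ for all $\beta\le\alpha$ and $p\in W$. For $p\in W$, the function $u^i_p$ is then $4\lambda\theta$-Lipschitz on $G_i\cap B(x,t/\lambda)$.

Let $v_p=\sum_i\psi_iu^i_p$. By Lemma \ref{glue}, applied to mappings into $\ell_\infty(B^*)$, we have $|v_p-u_p|\le\theta$ and $\Lip(v_p)\le5\lambda$, and the family $\{v_p\}$ satisfies (R2). Finally, set
\[
r_p=\max\{p-3,\ \min\{v_p,\ p+3\}\}.
\]
These functions are $5\lambda$-Lipschitz and satisfy (R1). By \eqref{close}, $|v_p(x)-p(x)|<5/2$ for $p\in W_x$. So for all these $p$ we have $r_p=v_p$ on $B(x,1/(12\lambda))$, and $\{r_p\}$ satisfies (R2) as well.
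\end{proof}

Recall from W. Kubi\'s \cite{Kubis} that a \emph{projectional skeleton} on $X$ is a family $\{Q_s\}_{s\in\Sigma}$ of bounded linear projections, indexed by a directed partially ordered set, such that
\begin{itemize}
\item the ranges $Q_sX$ are separable and cover $X$;
\item $Q_sQ_t=Q_tQ_s=Q_s$ whenever $s\le t$;
\item every increasing sequence $(s_n)$ has a supremum $s$, and $Q_sX=\overline{\bigcup_nQ_{s_n}X}$.
\end{itemize}
We use three facts from that paper. Every WCG space has a projectional skeleton. A space with a projectional skeleton has one with $\sup_s\|Q_s\|<\infty$. In that case, for each non-empty directed $T\subset\Sigma$ the limit $Q_Tx=\lim_{s\in T}Q_sx$ exists for all $x$ and defines a projection onto $\overline{\bigcup_{s\in T}Q_sX}$.

It follows that $Q_SQ_T=Q_TQ_S=Q_S$ for directed sets $S\subset T$. The restrictions of the $Q_S$, with $S\subset T$ countable and directed, therefore form a projectional skeleton on $Q_TX$.

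\begin{proof}[Proof of Theorem \ref{classes}]
A finite-dimensional space has property $(R)$, with $r_p=p$.

(i) We use induction on the density of $X$. If $X$ is separable, take a dense sequence $(y_n)$ and apply Lemma \ref{transfer} to the constant mappings $P_n\equiv y_n$, with finite-dimensional subspaces $V$.

Suppose that $X$ has uncountable density $\mu$, and take a uniformly bounded skeleton. Choose an increasing chain of non-empty directed sets $T_\alpha\subset\Sigma$, $\alpha<\mu$, with unions at limit ordinals, such that $|T_\alpha|\le\max\{|\alpha|,\aleph_0\}$ and $\bigcup_\alpha Q_{T_\alpha}X$ is dense. Put $P_\alpha=Q_{T_\alpha}$. By uniform boundedness, $P_\alpha x\to x$ as $\alpha\to\mu$. Likewise $P_\alpha x=P_\alpha P_\gamma x\to P_\gamma x$ as $\alpha$ increases to a limit ordinal $\gamma<\mu$. So $\alpha\mapsto P_\alpha x$ is continuous, which gives (a). Each $V=P_\alpha X$ is an Asplund space of density less than $\mu$ with a projectional skeleton, so it has property $(R)$. This gives (b), and Lemma \ref{transfer} applies.

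(ii) We use the well-known uniform coverings of $c_0(\Gamma)$ by cubes (compare \cite{Pelant}). Let $\varphi:X\to c_0(\Gamma)$ be a uniform homeomorphism onto its image. After multiplying it by a constant, we may assume that $\|\varphi(x)-\varphi(y)\|\le1$ implies $\|x-y\|\le1$. Choose $\tau\in(0,1)$ such that $\|x-y\|<\tau$ implies $\|\varphi(x)-\varphi(y)\|<1/6$.

For integer-valued $k\in c_0(\Gamma)$ let $A_k=\{x:\|\varphi(x)-k\|\le1/2\}$. These sets cover $X$ and have diameter at most $1$. Discard the empty ones and pick $y_k\in A_k$. Given $x\in X$, let $G=B(x,\tau/2)$ and let $I$ be the set of $k$ with $\dist(G,A_k)<\tau$. For $k\in I$ we have $\|\varphi(x)-k\|<5/6$, so $I$ is finite. Also $\|y_k-y_l\|\le5$ for $k,l\in I$. Hence we can define
\[
m_p(x,t)=\max\{p(y_k):\dist(x,A_k)<t\},\qquad r_p(x)=\frac1\tau\int_0^\tau m_p(x,t)\,dt,
\]
and $|r_p-p|\le2$. Let $z,z'\in G$ and $s=\|z-z'\|$. For $0<t\le\tau-s$ we have $m_p(z,t)\le m_p(z',t+s)$, and so
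\[
\tau(r_p(z)-r_p(z'))\le\int_{\tau-s}^\tau m_p(z,t)\,dt-\int_0^sm_p(z',t)\,dt\le s\max_{k,l\in I}p(y_k-y_l).
\]
Thus every $r_p$ is $(5/\tau)$-Lipschitz. If $5\theta<\eta\tau$, then (R2) holds with $W=\{p\in B^*:\max_{k,l\in I}p(y_k-y_l)<\eta\tau\}$.

(iii) The space $C(K)$ is Asplund when $K$ is scattered \cite{NP}. Let $K^{(\xi)}$ be the last non-empty Cantor--Bendixson derivative of $K$, and $n$ the number of its points. We use induction on $(\xi,n)$, ordered lexicographically. If $\xi=0$, then $C(K)$ is finite-dimensional. Otherwise fix $k_0\in K^{(\xi)}$, let $\phi(t)=\operatorname{sign}(t)\max\{|t|-1/2,0\}$, and put
\[
P_0x=x(k_0)+\phi\circ(x-x(k_0)).
\]
This mapping is Lipschitz, and $\|P_0x-x\|\le1/2$. Given $x$, choose a clopen neighborhood $N$ of $k_0$ on which $|x-x(k_0)|<1/4$. Then $P_0$ maps $B(x,1/8)$ into the space $V$ of functions that are constant on $N$. We have $V\cong C(K')$, where $K'$ is $K\setminus N$ with one isolated point added. By the inductive hypothesis $V$ has property $(R)$, and Lemma \ref{transfer} applies with $\mu=1$.
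\end{proof}

\end{document}
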